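# The Hirota equations of the extended Toda hierarchy from Cramer's rule

Claude

*Autonomous unpublished manuscript*

**Abstract.** Milanov proved that a non-vanishing function is a tau-function of the extended Toda hierarchy if and only if it satisfies Hirota quadratic equations with values in differential operators. We give a short, self-contained proof. The two vertex operators applied to $\tau$ form a vector $\Psi$ with two components. The hierarchy says that the module spanned by the shifts of $\Psi$ is invariant under certain operators. The Hirota equations say that certain $2\times2$ determinants are polynomials in the spectral parameter. Cramer's rule and one evaluation of a Wronskian show that these conditions are equivalent.

## 1. Introduction

The extended Toda hierarchy (ETH) of Getzler and Zhang was put in Lax form by Carlet, Dubrovin and Zhang [CDZ]. Milanov [M, Theorem 1.1] proved:

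> *A non-vanishing function $\tau$ is a tau-function of the ETH if and only if it satisfies the Hirota quadratic equations (HQE).*

**Known proofs.** Milanov follows Ueno and Takasaki [UT]. He uses doubly infinite series in the shift operator with differential operators as coefficients, their left and right symbols, and a chain of four equivalent conditions. This method was extended to the bigraded hierarchy in [LHWC] and [CL]. Takasaki [T] derived a scalar bilinear equation from the hierarchy, and [CL, §4] compares the scalar and operator-valued forms.

The simplest treatment of both directions that I know is by Bakalov and Yadavalli [BY, §3], who follow Takasaki and also cover the bigraded case. They introduce two dual wave functions through formal adjoints and derive their evolution equations. A residue lemma for products of difference operators then gives a bilinear identity for four wave functions, and its converse. Finally they express the dual wave functions through $\tau$ and convert the identity into the scalar equation for $\tau$.

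**What is new.** We prove the full theorem, with all logarithmic flows and with the HQE in its original operator-valued form, by linear algebra in rank two. The proof has no adjoints, dual wave functions, residue lemma or intermediate bilinear identity, and it quotes no result from the literature. Steps 1 and 2 below rewrite the two definitions. Steps 3 and 4 prove the two implications. The argument also shows that four explicit families of equations imply the whole HQE, and it avoids a faulty step in the arXiv version of [M] (Remark 2). It uses that the Lax operator has order two, and I make no claim about the bigraded case.

**What is borrowed.** The operators $\partial_{y_n}-\lambda^n\partial_s$, and the fact that they act on wave functions by finite difference operators, are from [T]. Describing solutions by invariant modules is the viewpoint of Sato and of Segal and Wilson [SW]. The $2\times2$ picture of the Toda chain is classical; see [BK]. The Wronskian used here appears in [Y, YZ], where its normalization is imposed as a definition. The substitution $t\mapsto t-[\mu^{-1}]$ is a standard device, used also in [M] and [BY].

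## 2. The definitions

This section restates the definitions of [M]. We rescale Milanov's times:
$$s=y_0=\frac{q_{0,0}}{\epsilon},\qquad t_n=\frac{q_{n-1,1}}{\epsilon\, n!},\qquad y_n=\frac{q_{n,0}}{\epsilon\, n!}\qquad(n\ge1).$$
Fix $Q\neq0$, and put $\kappa=\frac12\log Q$ and $\sqrt Q=e^\kappa$. Milanov's constants are $\mathcal C_n=\kappa+h_n$, where $h_n=1+\frac12+\dots+\frac1n$ and $h_0=0$.

Let $R$ be any commutative $\mathbb C[\epsilon^{\pm1}]$-algebra of functions or formal series in these variables that is closed under the partial derivatives and under $s\mapsto s\pm\frac12$. *Non-vanishing* means invertible in $R$. Let $T$ be the shift $s\mapsto s+1$. Shifts by formal quantities are Taylor series. For example,
$$f(t\pm[\lambda^{-1}])=\exp\Big(\pm\sum_{n\geq1}\frac{\lambda^{-n}}{n}\partial_{t_n}\Big)f\ \in R[[\lambda^{-1}]].$$
Fix a non-vanishing $\tau$, and put
$$\sigma=\tau(s-\tfrac12,t,y),\qquad \rho=\tau(s+\tfrac12,t,y).$$

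### Tau-functions

Difference operators are series $\sum A_k\Lambda^k$ with $A_k\in R$ and $\Lambda f=(Tf)\Lambda$. Subscripts $+$ and $-$ denote the parts with $k\ge0$ and $k<0$. Define
$$\sum_{k\ge0}w_k\lambda^{-k}=\frac{\sigma(t-[\lambda^{-1}])}{\sigma},\qquad \sum_{k\ge0}\tilde w_k\lambda^{-k}=\frac{\rho(t+[\lambda^{-1}])}{\sigma},$$
$$P=\sum_{k\ge0}w_k\Lambda^{-k},\qquad \bar P=\sum_{k\ge0}\tilde w_k\,(\Lambda/Q)^{k}.$$
These are Milanov's $\mathcal P_L$ and $\mathcal P_R^{\#}$. His variable $x$ enters them only through $s+x/\epsilon$, so we suppress it. Since $w_0=1$ and $\tilde w_0=\rho/\sigma$, they are invertible in $R((\Lambda^{-1}))$ and $R((\Lambda))$ respectively. For each variable $z$ put
$$\Omega_z=(\partial_z\bar P)\bar P^{-1}-(\partial_zP)P^{-1}.$$

The function $\tau$ is a *tau-function of the ETH* if $P,\bar P$ satisfy the dressing condition and the Sato equations. The dressing condition is
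$$P\Lambda P^{-1}=\bar P\,Q\Lambda^{-1}\bar P^{-1}. \tag{1}$$
Comparing powers of $\Lambda$ shows that the common value is then a Lax operator
$$L=\Lambda+u+Qe^v\Lambda^{-1},\qquad e^v:=\tilde w_0/T^{-1}\tilde w_0\in R^\times .$$
(The form of the $\epsilon$-expansions of $u,v$ prescribed in [M] is a standing convention on the class of functions considered. It plays no role in the proof there or here.)

The logarithm is defined by $\log L=\kappa+\frac12\Omega_s$. The Sato equations are
$$\partial_zP=-(B_z)_-P,\qquad \partial_z\bar P=(B_z)_+\bar P,$$
where $B_{t_n}=L^n$ and $B_{y_n}=2L^n(\log L-\mathcal C_n)$. Now $(\partial_zP)P^{-1}$ contains only negative powers of $\Lambda$, and $(\partial_z\bar P)\bar P^{-1}$ only non-negative ones. So the Sato equations say exactly that $\Omega_z=B_z$. This is automatic for $z=y_0$, and what remains is
$$\Omega_{t_n}=L^n,\qquad \Omega_{y_n}=L^n(\Omega_s-2h_n)\qquad(n\ge1). \tag{2}$$

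### The Hirota quadratic equations

Put
$$\theta=\frac12\sum_{n\ge1}t_n\lambda^n+\sum_{n\ge0}(\log\lambda-\kappa-h_n)\,y_n\lambda^n .$$
Milanov's vertex operators $\Gamma^{\pm\alpha}$, applied to $\tau$, give the vector
$$\Psi=(\Gamma^{\alpha}\tau,\ \Gamma^{-\alpha}\tau)=\big(\sigma(t-[\lambda^{-1}])\,e^{\theta},\ \ \rho(t+[\lambda^{-1}])\,e^{-\theta}\big). \tag{3}$$

Write the two copies of the variables as $(s+m,t+a,y+b)$ and $(s,t,y)$, where $m\in\mathbb Z$ and $a=(a_n)_{n\ge1}$, $b=(b_n)_{n\ge1}$ are formal variables. His operator $\Gamma^{\delta\#}\otimes\Gamma^\delta$ sends $f\otimes g$ to the following series of differential operators in $x$:
$$f\big(s+m+\tfrac x\epsilon,\ t+a,\ y+b\big)\circ U\circ g\big(s+\tfrac x\epsilon,\ t,\ y\big), \tag{4}$$
where
$$U=e^{\eta\,(\epsilon\partial_x-\kappa)},\qquad \eta=\sum_{n\ge1}b_n\lambda^n .$$
The *HQE* require that, for every $m\in\mathbb Z$, every Taylor coefficient in $a,b$ of
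$$\lambda^{-1}\,(\Gamma^{\delta\#}\otimes\Gamma^\delta)\,(\Gamma^\alpha\otimes\Gamma^{-\alpha}-\Gamma^{-\alpha}\otimes\Gamma^{\alpha})\,(\tau\otimes\tau) \tag{5}$$
be a polynomial in $\lambda$. Milanov expands about the midpoint of the two copies instead. The two expansions differ by an invertible translation independent of $\lambda$, so they give the same condition.

## 3. The theorem

Let $\mathcal D$ be the set of operators
$$\partial_{t_n}\quad\text{and}\quad Y_n=\partial_{y_n}-\lambda^n\partial_s\qquad(n\ge1).$$
The logarithm in $\theta$ disappears under these operators and under $T$:
$$\partial_{t_n}\theta=\tfrac12\lambda^n,\qquad Y_n\theta=-h_n\lambda^n,\qquad Te^{\pm\theta}=(\lambda/\sqrt Q)^{\pm1}e^{\pm\theta}. \tag{6}$$
Hence $\lambda$, $T^{\pm1}$ and the elements of $\mathcal D$ are commuting operators on
$$V=R((\lambda^{-1}))\,e^{\theta}\oplus R((\lambda^{-1}))\,e^{-\theta}.$$
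For $\Phi,\Phi'\in V$ define the determinant
$$\langle\Phi,\Phi'\rangle=\lambda^{-1}(\Phi_1\Phi_2'-\Phi_2\Phi_1')\in R((\lambda^{-1})).$$
It satisfies $\langle T\Phi,T\Phi'\rangle=T\langle\Phi,\Phi'\rangle$. The module spanned by the shifts of $\Psi$, and the Wronskian of $\Psi$, are
$$M=\sum_{k\in\mathbb Z}R\;T^k\Psi\quad\text{(finite sums)},\qquad W=\langle T\Psi,\Psi\rangle .$$

**Theorem.** *For a non-vanishing $\tau$ the following are equivalent.*

* **(A)** *$\tau$ is a tau-function of the ETH.*
* **(B)** *$M$ is invariant under multiplication by $\lambda$ and under every $D\in\mathcal D$.*
* **(C)** *$\langle D_1\cdots D_r\,T^m\Psi,\Psi\rangle\in R[\lambda]$ for all $m\in\mathbb Z$, $r\ge0$ and $D_1,\dots,D_r\in\mathcal D$.*
* **(H)** *$\tau$ satisfies the HQE.*

Milanov's theorem is (A) ⇔ (H).

## 4. Proof

We begin with two observations. First, (3) and (6) give
$$\langle T^m\Psi,\Psi\rangle=Q^{-m/2}(T^m\sigma)\,\rho\;\lambda^{m-1}+\text{lower powers of }\lambda\qquad(m\ge1). \tag{7}$$
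The leading coefficient is a unit of $R$. In particular, $W$ is a unit of $R[[\lambda^{-1}]]$.

Second, (B) can be tested on a generator: it holds if and only if $\lambda\Psi\in M$ and $D\Psi\in M$ for all $D\in\mathcal D$. Indeed, $\lambda$ and $D$ commute with $T$, and for $f\in R$ we have $D(f\Phi)=(Df)\Phi+fD\Phi$ with $Df\in R[\lambda]$. The same test applies to $\psi=\Psi/\sigma$, whose shifts also span $M$.

### Step 1. (H) ⇔ (C)

Move $U$ to the left in (4). This replaces $x$ by $x-\epsilon\eta$ in $f$. By Taylor's formula,
$$f(s+m-\eta,\ t+a,\ y+b)=E\,T^mf,\qquad E=\exp\sum_{n\ge1}(a_n\partial_{t_n}+b_nY_n).$$
So (5) equals $U\circ\langle E\,T^m\Psi,\Psi\rangle$, with $s$ replaced by $s+x/\epsilon$.

The Taylor coefficients of both $U$ and $U^{-1}$ are polynomial in $\lambda$, so dropping $U$ does not change the condition. The Taylor coefficients of $\langle E\,T^m\Psi,\Psi\rangle$ are the determinants in (C), up to non-zero rational factors.

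### Step 2. (A) ⇔ (B)

Let $\Lambda$ act on $V$ as $\sqrt Q\,T$, which respects the rule $\Lambda f=(Tf)\Lambda$. By (6) and (3),
$$\Lambda e^{\theta}=\lambda e^{\theta},\qquad Q\Lambda^{-1}e^{-\theta}=\lambda e^{-\theta},\qquad \psi=(Pe^{\theta},\ \bar Pe^{-\theta}).$$
Since $P$ and $\bar P$ are invertible, each $\Phi\in V$ has a unique expression
$$\Phi=(A\psi_1,\ \bar A\psi_2),\qquad A\in R((\Lambda^{-1})),\quad \bar A\in R((\Lambda)).$$
A series that lies in both of these rings is finite. Therefore
$$\Phi\in M\iff A=\bar A .$$

For $\Phi=\lambda\psi$, the operators $A$ and $\bar A$ are the two sides of (1). So $\lambda\psi\in M$ is equivalent to (1), and in that case
$$L\psi=\lambda\psi. \tag{8}$$
Assume (1). Differentiating $\psi$ and using (6) and (8), we find:

| $\Phi$ | $A$ | $\bar A$ |
|---|---|---|
| $\partial_{t_n}\psi$ | $(\partial_{t_n}P)P^{-1}+\frac12L^n$ | $(\partial_{t_n}\bar P)\bar P^{-1}-\frac12L^n$ |
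| $Y_n\psi$ | $(\partial_{y_n}P)P^{-1}-\big((\partial_sP)P^{-1}+h_n\big)L^n$ | $(\partial_{y_n}\bar P)\bar P^{-1}-\big((\partial_s\bar P)\bar P^{-1}-h_n\big)L^n$ |

The conditions $A=\bar A$ read $\Omega_{t_n}=L^n$ and $\Omega_{y_n}=(\Omega_s-2h_n)L^n$. These are the equations (2), because differentiating the two sides of (1) gives $[\Omega_s,L]=\partial_sL-\partial_sL=0$.

### Step 3. (C) ⇒ (B)

Cramer's rule for the vector $T\Phi$ in the basis $T\Psi,\Psi$ reads
$$W\cdot T\Phi=\langle T\Phi,\Psi\rangle\;T\Psi-\big(T\langle\Phi,\Psi\rangle\big)\,\Psi. \tag{9}$$
By (C) and (7), $W$ is a unit of $R$, and $\langle T^2\Psi,\Psi\rangle=c_1\lambda+c_0$ with $c_1\in R^\times$ and $c_0\in R$. Taking $\Phi=T\Psi$ in (9) gives
$$(c_1\lambda+c_0)\,T\Psi=W\,T^2\Psi+(TW)\,\Psi .$$
Hence $\lambda T\Psi\in M$. So $\lambda\Psi\in M$, and $M$ is an $R[\lambda]$-module.

Now take $\Phi=D\Psi$ with $D\in\mathcal D$. By (C), both coefficients on the right of (9) lie in $R[\lambda]$. Hence $TD\Psi\in M$, and so $D\Psi\in M$.

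### Step 4. (B) ⇒ (C)

By Step 2, the three-term recurrence (8) holds. Its two outer coefficients are units, so it can be solved in both directions. This gives $M=R[\lambda]\Psi+R[\lambda]\,T\Psi$, and therefore
$$\langle\Phi,\Psi\rangle\in R[\lambda]\cdot W\qquad\text{for all }\Phi\in M. \tag{10}$$
By (B), every vector $D_1\cdots D_rT^m\Psi$ lies in $M$. So it suffices to show that $W=W(\lambda)$ does not depend on $\lambda$.

Consider the power series in a new variable $\mu^{-1}$,
$$\Phi=(1-\lambda/\mu)^{1/2}\;\Psi(t-[\mu^{-1}]).$$
By (B), its coefficients lie in $M$. The shift $t\mapsto t-[\mu^{-1}]$ multiplies $e^{\pm\theta}$ by $(1-\lambda/\mu)^{\pm1/2}$. So by (3), the determinant $F=\langle\Phi,\Psi\rangle$ is
$$\begin{aligned}F(\lambda,\mu)={}&(\lambda^{-1}-\mu^{-1})\;\sigma(t-[\lambda^{-1}]-[\mu^{-1}])\;\rho(t+[\lambda^{-1}])\\&-\lambda^{-1}\,\rho(t+[\lambda^{-1}]-[\mu^{-1}])\;\sigma(t-[\lambda^{-1}]).\end{aligned}$$

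This formula and (7) show that $F/W\in R[[\lambda^{-1},\mu^{-1}]]$. By (10), $F/W$ contains no negative powers of $\lambda$. Hence
$$F(\lambda,\mu)=c(\mu)\,W(\lambda)\qquad\text{with }c\in R[[\mu^{-1}]].$$
In the formula for $F$, put first $\lambda^{-1}=\mu^{-1}$ and then $\lambda^{-1}=0$. The two results are the same:
$$c(\mu)\,W(\mu)=-\mu^{-1}\rho(t)\,\sigma(t-[\mu^{-1}])=c(\mu)\,W(\infty).$$
The middle term is $\mu^{-1}$ times a unit of $R[[\mu^{-1}]]$, so $c(\mu)$ is not a zero divisor. Thus $W(\mu)=W(\infty)\in R$. This proves (C), and the theorem. ∎

## 5. Consequences and remarks

**Corollary.** *A non-vanishing $\tau$ satisfies all the HQE if and only if*
$$\langle T\Psi,\Psi\rangle,\qquad\langle T^2\Psi,\Psi\rangle,\qquad\langle D\Psi,\Psi\rangle,\qquad\langle DT\Psi,\Psi\rangle\qquad(D\in\mathcal D)$$
*are polynomials in $\lambda$.*

*Proof.* These are special cases of (C), and they are the only ones used in Step 3. ∎

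**Remark 1.** Omit the variables $y_n$ and the operators $Y_n$ for $n\ge1$. Then $U=1$, and the same proof gives the Hirota equations of the ordinary Toda lattice hierarchy [M, Corollary 1.2].

**Remark 2.** Step 4 uses that $P$ and $\bar P$ come from one function $\tau$, and this cannot be avoided. Replacing $\bar P$ by $\bar P(1+\Lambda/Q)$ preserves (1) and (2), but multiplies $W$ by $1+\lambda^{-1}$.

The arXiv version of [M] passes over this point. The proof of Proposition 2.3, (a) ⇒ (b), asserts that $\mathcal P_L\mathcal P_R=(\mathcal P_L\mathcal P_R)^\#$ for every pair of dressing operators. Comparing powers of $\Lambda$, this identity forces $\mathcal P_L\mathcal P_R=\tilde w_0$. The replacement above is $\mathcal P_R\mapsto(1+\Lambda^{-1})\mathcal P_R$, which changes $\mathcal P_L\mathcal P_R$ but not $\tilde w_0$. So the identity fails for general pairs, even of wave operators. Milanov's theorem is unaffected, as the proof above shows.
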